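# Oscillatory Tunneling between Interacting Quantum Hall Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The current that tunnels back and forth through a thin barrier between two quantum Hall systems is studied for short-range repulsion of arbitrary strength. With the chemical potential inside the tunneling gap, the current is known to ring at the frequency of a bound state. We determine what becomes of this oscillation outside the gap, at any carrier density and with or without a d.c. bias. It splits into a ladder of lines. Each line dephases as $t^{-\alpha}$ and gives the noise a singularity $|\omega-\Omega|^{\alpha-1}$. We obtain $\Omega$ and $\alpha$ exactly and derive two-sided bounds on $\alpha$. Just outside the gap we find the entire waveform, including its amplitude. There the leading exponent is $1/2$, whereas free electrons give $1$.

## I. Oscillatory Tunneling in the Presence of Interactions

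This paper concerns two quantum Hall systems, $L$ and $R$, joined along a thin and clean barrier. Ho [1] showed that such a junction carries an oscillating current without an a.c. drive. For free electrons the oscillation dephases as $t^{-1/2}$ when the chemical potential $\mu$ is in the tunneling gap, and as $t^{-1}$ when it is outside. The noise has an inverse square root divergence in the first case and a finite edge in the second. Ho identified the interacting junction with the massive Thirring model. He left its current response uncalculated, and expected the free-electron features to persist.

Such junctions have since been built [2], and their interactions are substantial [3,4]. Inside the gap, the answer follows from the optical conductivity of the equivalent sine-Gordon model [5], which Papa applied to these junctions [6]. An electron and a hole bind into a *breather*, which produces a sharp line below the pair threshold.

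Less is known outside the gap. The thermodynamics and dressed energies are known exactly [6,7], and the equation of state at finite current has been studied [8]. The closest work on the dynamics is by Aristov, Cheianov and Luther [9]. They found a series of algebraically broadened breather peaks in a semiclassical expansion. That expansion requires the Luttinger parameter $K$ to be small, while real junctions have $K\approx0.6$–$0.8$ [4]. Optical thresholds of the doped Hubbard chain, which has no breather, were studied in Ref. [10]. To our knowledge, the fate of the breather line at general $K$ has not been determined.

The mechanism is simple. Outside the gap the barrier holds a Fermi sea of carriers. A slow breather passes through a slow carrier without reflection, but the wavefunction changes sign. Creating one breather therefore shifts every carrier by half a level, and the sea recoils with momentum $\pm k_F$. The breather must take up the opposite momentum, and the sudden shift causes an orthogonality catastrophe.

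We make this picture exact for all $0<K<1$. The main results are the frequencies, eq. (16), the exponents, eq. (22), their bounds, eqs. (23)–(25), and the waveform near the gap edge, eqs. (30)–(32).

The scope should be stated at the outset. We consider an infinite clean junction with screened interactions at zero temperature. We calculate the noise of a stationary state and its linear response to a voltage step. The main published inputs are the sine-Gordon scattering data [11,12] and the threshold rule for gapless integrable systems [13,14], both stated below. That rule is standard, but it is not a mathematical theorem for this model. We follow the lines of the lightest breather, and do not treat the singularities that other excitations produce at other frequencies.

Section II describes the spectrum, and Section III the current. The oscillations are obtained in Section IV and the noise in Section V. Section VI treats the gap edge, and Section VII gives estimates.

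## II. The Energy Spectrum of the Interacting Junction

We set $\hbar$ and the renormalized edge velocity to one. A junction of length $L$ is described by [3,4]

$$H=\int_0^L dy\left[\tfrac12\Pi^2+\tfrac12(\partial_y\phi)^2-g\cos\beta\phi\right],\qquad \beta^2=4\pi K. \tag{1}$$

Free electrons have $K=1$, and repulsion across the barrier gives $0<K<1$. Define

$$\xi=\frac{K}{2-K},\qquad c=\cos\frac{\pi\xi}{2},\qquad m=2M\sin\frac{\pi\xi}{2}.$$

The carriers are solitons of mass $M$, so the tunneling gap is $2M$. The lightest breather has mass $m$. At rapidity difference $\theta$, the soliton–soliton and soliton–breather amplitudes are [11]

$$S_{ss}=-e^{i\delta(\theta)},\qquad S_{sb}=-e^{-2\pi i s(\theta)},\qquad s(\theta)=\frac1\pi\arctan\frac{\sinh\theta}{c}, \tag{2}$$

with $\delta(0)=0$. The kernels $J=-\delta'/2\pi$ and $J_1=s'$ have Fourier transforms

$$\tilde J(\omega)=\frac{\sinh[\pi(1-\xi)\omega/2]}{2\sinh(\pi\xi\omega/2)\cosh(\pi\omega/2)},\qquad \tilde J_1(\omega)=\frac{\cosh(\pi\xi\omega/2)}{\cosh(\pi\omega/2)}. \tag{3}$$

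*The Fermi sea.* We measure $\mu$ from midgap and take $\mu>M$. The case $\mu<-M$ follows by particle–hole symmetry. The soliton rapidities obey

$$ML\sinh\theta_j+\sum_k\delta(\theta_j-\theta_k)=2\pi I_j \tag{4}$$

with consecutive $I_j$, and they fill an interval $[-\Lambda,\Lambda]$. Let $\hat J$ be the integral operator with kernel $J(\theta-\theta')$ on this interval. Since $\tilde J>0$, the symmetric operator $1+\hat J$ is invertible. Define

$$(1+\hat J)\sigma=M\cosh\theta,\qquad (1+\hat J)\tau=M\sinh\theta,\qquad (1+\hat J)Z=1. \tag{5}$$

These equations also extend $\sigma$, $\tau$ and $Z$ to all real $\theta$. A subscript $\Lambda$ will denote the value at $\theta=\Lambda$.

The density of rapidities is $\sigma/2\pi$. The dressed energy $\sigma-\mu Z$ vanishes at $\pm\Lambda$ and has derivative $\tau$. Thus [7]

$$k_F=\frac12\int_{-\Lambda}^{\Lambda}\sigma\,d\theta,\qquad \mu=\frac{\sigma_\Lambda}{Z_\Lambda},\qquad v_s=\frac{\tau_\Lambda}{\sigma_\Lambda},\qquad K_s=Z_\Lambda^2, \tag{6}$$

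where $v_s$ and $K_s$ are the sound velocity and Luttinger parameter of the sea.

*Adding a breather.* A breather of rapidity $\lambda$ adds $2\pi[D+s(\theta_j-\lambda)]$ to the right side of eq. (4). Because of the minus sign in $S_{sb}$, the allowed values are

$$D=\pm\tfrac12,\ \pm\tfrac32,\ \dots$$

Let $F(\theta)$ be the resulting displacement of a soliton rapidity, in units of the local spacing $2\pi/L\sigma$. Linearizing eq. (4) gives

$$(1+\hat J)F=D+s(\theta-\lambda),\qquad \gamma_\pm\equiv F(\pm\Lambda). \tag{7}$$

The energy and momentum of the excitation are

$$E=m\cosh\lambda+\int_{-\Lambda}^{\Lambda}M\sinh\theta\,F\,d\theta,\qquad P=m\sinh\lambda+\int_{-\Lambda}^{\Lambda}M\cosh\theta\,F\,d\theta. \tag{8}$$

Primes on $E$ and $P$ will denote $d/d\lambda$.

*Finite bias.* Shifting all rapidities by $\eta$ gives a stationary state that carries current along the barrier. Its two Fermi points have chemical potentials $\mu\cosh\eta\pm k_F\sinh\eta$, so the bias is $eV=2k_F\sinh\eta$. Their velocities are $v_\pm=(\tanh\eta\pm v_s)/(1\pm v_s\tanh\eta)$. The numbers $\gamma_\pm$ are unchanged, and eq. (8) is replaced by

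$$E_\eta=E\cosh\eta+P\sinh\eta,\qquad P_\eta=P\cosh\eta+E\sinh\eta. \tag{9}$$

These single-sea states are the biased states considered here.

*A positivity property.* We adapt a device from the theory of the XXZ chain [15]. Define $G$ and $G_1$ by $\tilde G=\tilde J/(1+\tilde J)$ and $\tilde G_1=\tilde J_1/(1+\tilde J)$. Inverting the transforms gives

$$G=\frac{2-K}{2\pi}\frac{\sin\pi K}{\cosh[(2-K)\theta]-\cos\pi K},\qquad G_1=\frac{2-K}{2\pi}\frac{\sin\pi K}{\cosh[(2-K)\theta]+\cos\pi K}.$$

Both are positive, and their integrals are $1-K$ and $K$. With $*$ denoting convolution on the whole line, they satisfy

$$J-G*J=G,\qquad J_1-G*J_1=G_1,\qquad G*e^{\pm\theta}=e^{\pm\theta},\qquad G_1*e^{\pm\theta}=\frac mM e^{\pm\theta}.$$

Suppose $(1+\hat J)f=h$, and let $f_{\rm out}$ be the part of $f$ outside the sea. Applying $1-G*$ gives

$$f=(h-G*h)+G*f_{\rm out}. \tag{10}$$

If $f$ is bounded below and $h-G*h\ge0$, its negative part obeys $\sup f_-\le(1-K)\sup f_-$ and must vanish. Hence **$h-G*h\ge0$ implies $f\ge0$**. In every use below, eq. (10) then shows that $f$ is strictly positive.

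Taking $h=1$ in eq. (10) gives $K<Z<1$. Taking $h=Me^{\pm\theta}$ gives $a_\pm\equiv\sigma\pm\tau=G*(a_\pm)_{\rm out}>0$. By the symmetry of $\hat J$, eq. (8) implies

$$P'\pm E'=me^{\pm\lambda}-\int_{-\Lambda}^{\Lambda}J_1(\lambda-\theta)a_\pm(\theta)\,d\theta=G_1*(a_\pm)_{\rm out}>0. \tag{11}$$

The second equality follows by convolving $(1+\hat J)a_\pm=Me^{\pm\theta}$ with $G_1$ and using $G_1*J=J_1-G_1$.

## III. The Tunneling Current

The charge imbalance is $N_L-N_R=-(2/\beta)\int\Pi\,dy$. The tunneling current is therefore

$$I=e\dot N_L=eg\int_0^L\sin\beta\phi\,dy.$$

It conserves both momentum and total charge. Write its correlation function as

$$C(t)=\langle I(t)I(0)\rangle=\sum_n|I_{n0}|^2e^{-i\omega_nt}.$$

As in Ref. [1], the noise $S(\omega)$ is the Fourier transform of ${\rm Re}\,C(t)$. A small voltage step at $t=0$ adds $e\,\delta V(N_L-N_R)/2$ to $H$. The Kubo formula gives, to all orders in tunneling and interaction,

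$$\langle I(t)\rangle=-2\,\delta V\sum_n\frac{|I_{n0}|^2}{\omega_n^2}\sin\omega_nt. \tag{12}$$

*Inside the gap.* We recall the known result. The breather form factor is $|\langle0|\phi|\lambda\rangle|^2=z/2$, with [12]

$$z=(1+\xi)\frac{\pi\xi/2}{\sin(\pi\xi/2)}\exp\left(-\frac1\pi\int_0^{\pi\xi}\frac{x\,dx}{\sin x}\right).$$

Since $I=-(e/\beta)\int\ddot\phi\,dy$, the breather at rest contributes

$$C(t)=L\mathcal A\,e^{-imt},\qquad \mathcal A=\frac{e^2zm^3}{8\pi K}. \tag{13}$$

This oscillation does not dephase. For $1/2<K<1$ it is the only undamped term, and the pair continuum starts as $\sqrt{\omega-2M}$ instead of diverging [5].

*Outside the gap.* The current now also creates arbitrarily many soft particle–hole pairs. The threshold rule [13,14] sums them. Consider a family of states with one added stable particle, in which the ends of the sea are displaced by $\gamma_\pm$ level spacings. Together with its soft pairs, this family contributes

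$$\int d\lambda\,A(\lambda)\,\frac{e^{iP_\eta y-iE_\eta t}}{[0^++i(v_+t-y)]^{\gamma_+^2}\,[0^++i(y-v_-t)]^{\gamma_-^2}} \tag{14}$$

to a local two-point function at large $|y-v_\pm t|$. The weight $A$ is smooth and depends on the operator. The rule requires the particle velocity to differ from $v_\pm$.

We do not calculate $A$ at general density. Inversion symmetry does not force it to vanish, since inversion takes $D$ to $-D$. Section VI gives its nonzero value for $D=\pm1/2$ at low density.

## IV. Oscillation and Dephasing of the Current

*Frequencies.* To obtain $C(t)$ we integrate eq. (14) over $y$. The phase is stationary in $(y,\lambda)$ when

$$P_\eta(\lambda)=0,\qquad y=ut,\qquad u\equiv E_\eta'/P_\eta'. \tag{15}$$

By eqs. (8), (9) and (11), $P_\eta$ increases strictly from $-\infty$ to $\infty$. Each $D$ therefore has exactly one root $\lambda_D$, and one frequency

$$\Omega_D=\frac{E(\lambda_D)}{\cosh\eta}. \tag{16}$$

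At zero bias the lines $\pm D$ coincide. A bias in general separates them, which produces beats.

The Hessian of the phase has determinant $-(P_\eta')^2$, independent of $t$. The decay thus comes entirely from the denominator of eq. (14). Let $\alpha_>$ be the sum of those $\gamma_\pm^2$ for which $\pm(v_\pm-u)>0$, and let $\alpha_<$ be the sum of the others. Line $D$ contributes

$$C(t)\simeq LC_D\,e^{-i\Omega_Dt}(it)^{-\alpha_>}(-it)^{-\alpha_<}, \tag{17}$$

where $C_D\propto A(\lambda_D)$. By eq. (12), its current is

$$\langle I(t)\rangle_D\simeq-\frac{2LC_D\,\delta V}{\Omega_D^2}\,\frac{\sin[\Omega_Dt+\frac\pi2(\alpha_>-\alpha_<)]}{t^{\alpha_D}},\qquad \alpha_D=\gamma_+^2+\gamma_-^2. \tag{18}$$

*Exponents.* We now show that the dispersion alone fixes $\gamma_\pm$. The source in eq. (7) depends only on $\theta-\lambda$. Set $X=(\partial_\theta+\partial_\lambda)F$. Differentiating eq. (7) and integrating by parts gives

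$$(1+\hat J)X=\gamma_+J(\theta-\Lambda)-\gamma_-J(\theta+\Lambda).$$

Multiply by $a_\pm$, integrate over the sea, and use $\hat Ja_\pm=Me^{\pm\theta}-a_\pm$. The result is

$$\int_{-\Lambda}^{\Lambda}Me^{\pm\theta}X\,d\theta=\Big[(Me^{\pm\theta}-a_\pm)F\Big]_{-\Lambda}^{\Lambda}. \tag{19}$$

Next define $Q_\pm=E\pm P=me^{\pm\lambda}\pm\int_{-\Lambda}^{\Lambda} Me^{\pm\theta}F\,d\theta$. The bare breather term cancels in the combination

$$Q_\pm\mp Q_\pm'=\int_{-\Lambda}^{\Lambda}Me^{\pm\theta}(\pm F-\partial_\lambda F)\,d\theta=\Big[Me^{\pm\theta}F\Big]_{-\Lambda}^{\Lambda}-\int_{-\Lambda}^{\Lambda}Me^{\pm\theta}X\,d\theta. \tag{20}$$

By eq. (19), this equals $[a_\pm F]_{-\Lambda}^{\Lambda}$. Since $\sigma$ is even and $\tau$ is odd, the sum and difference of the two relations give

$$E-P'=\sigma_\Lambda(\gamma_+-\gamma_-),\qquad P-E'=\tau_\Lambda(\gamma_++\gamma_-). \tag{21}$$

The same steps apply to a shift of the sea by one level with no breather. In that case $F=Z$, $E=0$ and $P=2k_F$, so $\tau_\Lambda=k_F/Z_\Lambda$. Combining this with $\sigma_\Lambda=\mu Z_\Lambda$, we obtain

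$$\boxed{\ \alpha_D=\frac{(E-P')^2}{2K_s\mu^2}+\frac{K_s(P-E')^2}{2k_F^2}\quad\text{at }\lambda=\lambda_D.\ } \tag{22}$$

A breather in vacuum has $E=P'$ and $P=E'$. The exponent thus measures how far the sea distorts the relativistic dispersion. Eq. (22) is a Lorentz counterpart of the relations known for Galilean liquids [16]. It holds for every repulsion, density and bias, and requires only the linear equations (5) and (7).

*Bounds.* For $D=1/2$ the source in eq. (7) is $h=\int_{-\infty}^{\theta-\lambda}J_1$. Then $h-G*h=\int_{-\infty}^{\theta-\lambda}G_1$ lies strictly between $0$ and $K$. Applying the positivity property to $h$ and to $1-h$ gives $0<F<Z$. Raising $D$ by one adds $Z$ to $F$. Hence, at any bias,

$$2\left(|D|-\tfrac12\right)^2K_s<\alpha_D<2\left(|D|+\tfrac12\right)^2K_s. \tag{23}$$

Every line therefore dephases as soon as $\mu$ leaves the gap. The fundamental lines $D=\pm1/2$ always have the smallest exponents of the ladder.

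At zero bias the bounds can be tightened. Take $D=-1/2$ and drop the subscript. Since $P(0)=-k_F$, the root has $\lambda>0$. The function $F(\theta)+F(-\theta)$ has the source

$$-1-\int_{-\lambda}^{\lambda}J_1(\theta-x)\,dx.$$

Positivity then gives $\gamma_++\gamma_-<-Z_\Lambda$. As $\alpha\ge(\gamma_++\gamma_-)^2/2$, we have

$$\tfrac12K_s<\alpha<2K_s. \tag{24}$$

In the experimentally relevant range $K>1/2$, we have $G_1>G$ pointwise. Eq. (11) then gives $P'>\sigma$. Hence $P(\Lambda)>0$, and the root has $\lambda<\Lambda$. Positivity also gives $\partial_\lambda F<0$, so $\gamma_+$ exceeds its value at $\lambda=\Lambda$. That value is

$$-\tfrac12Z_\Lambda-\int_{-\Lambda}^{\Lambda}T(\theta)\,s(\theta-\Lambda)\,d\theta,\qquad (1+\hat J)T=J(\theta-\Lambda).$$

Here $T>0$ by positivity, and $s(\theta-\Lambda)<0$ inside the sea. We already know that $\gamma_+<0$ and $|\gamma_-|<Z_\Lambda$. Thus

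$$|\gamma_+|<\tfrac12Z_\Lambda,\qquad \alpha<\tfrac54K_s\qquad (K>\tfrac12). \tag{25}$$

*The free-electron limit.* Let $K\to1$ at fixed $\Lambda$ and zero bias. Then $c\to0$, $m\to2M$ and $J=O(c)$, so $F=-\frac12+s(\theta-\lambda)+O(c)$. For $\lambda=\Lambda-d$ with $c\ll d\ll1$, eq. (8) gives

$$P=M\cosh\Lambda\left[-d+\frac c\pi\ln\frac1d\right]+O(c,d^2).$$

The root is $d\simeq(c/\pi)\ln(1/c)$. There $\gamma_-=-1+O(c)$ and $\gamma_+\simeq-c/\pi d$, so

$$\Omega\to2\mu,\qquad \alpha\simeq1+\frac1{\ln^2(1/c)}. \tag{26}$$

This recovers Ho's frequency $E_{k_F}=2\mu$ and his $t^{-1}$ law. The correction to the exponent is not analytic in the interaction.

## V. Singularities of the Noise Spectrum

Put $\nu=\omega-\Omega_D$. For non-integer $\alpha_D$, the Fourier transform of eq. (17) gives the singular part

$$S(\omega)\simeq LC_D\,\Gamma(1-\alpha_D)\,|\nu|^{\alpha_D-1}\left[\Theta(\nu)\sin\pi\alpha_>+\Theta(-\nu)\sin\pi\alpha_<\right]. \tag{27}$$

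It is one-sided when $v_-<u<v_+$. Whenever $\alpha_D<1$ the singularity is a divergence, in contrast to the finite edge of free electrons.

As an example take $K=2/3$, close to the estimates of Ref. [4], at zero bias. We show that the fundamental line has $\alpha<1$ at *every* density. Here $J=1/(2\pi\cosh\theta)$ and $c=1/\sqrt2$.

First suppose $\sinh2\Lambda\ge\tan1$. Using $Z>2/3$ in eq. (5) gives

$$1-Z_\Lambda>\frac{\arctan(\sinh2\Lambda)}{3\pi}\ge\frac1{3\pi}.$$

Eq. (25) then yields $\alpha<\frac54\left(1-\frac1{3\pi}\right)^2<1$.

Now suppose $\sinh2\Lambda<\tan1$. Since $J>0$, $F<0$ and $\lambda<\Lambda$, eq. (7) gives

$$|\gamma_-|<\tfrac12+s(2\Lambda)<\tfrac12+\tfrac1\pi\arctan(\sqrt2\tan1)<0.865.$$

Together with $|\gamma_+|<1/2$, this again yields $\alpha<1$.

## VI. The Junction Just Outside the Gap

We now take zero bias and $k_F\ll M\sin\pi\xi$. To first order in $\Lambda\simeq k_F/M$, eqs. (7) and (8) give

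$$F=D[1-2\Lambda J(0)]+\frac{\theta-\lambda}{\pi c},\qquad \lambda_D=-\frac{2Dk_F}{m}.$$

Using $cm=M\sin\pi\xi$, we find

$$\Omega_D\simeq m+\frac{2D^2k_F^2}{m},\qquad \alpha_D\simeq2D^2\left[1+\frac{4k_F}{M}\left(\frac1{\pi\sin\pi\xi}-J(0)\right)\right]. \tag{28}$$

The fundamental exponent tends to $1/2$ regardless of the interaction, so the lower bound in eq. (24) is sharp. At $K=2/3$, for instance, $\alpha\simeq\frac12+k_F/\pi M$.

For this line $|u|/v_s\to M/m$. The breather is slower than sound for $K>1/2$ and faster for $K<1/2$. Both velocities are analytic in $\Lambda$, so for $K\ne1/2$ they can coincide only at isolated densities. At $K=1/2$ one has $J_1=J$ and $m=M$, and they coincide at all densities. Such points lie outside the threshold rule, and we do not assert eqs. (17), (18) and (27) there.

*The waveform.* Let $\epsilon_F=k_F^2/2M$, and take $k_F/M\to0$ at fixed $\epsilon_Ft$. All rapidities tend to zero, and both amplitudes in eq. (2) become $-1$. A Bethe wavefunction then consists of a free-fermion Slater determinant, a plane wave for the breather at $y$, and the factor

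$$\Sigma(y)=\prod_j{\rm sgn}(y_j-y),$$

where $y_j$ are the soliton positions.

The probability of finding a soliton within the interaction range of a given point vanishes in this limit. Moreover, $\sin\beta\phi$ acts identically in all the vacua between solitons. It therefore creates a breather with the vacuum amplitude and leaves the soliton wavefunction unchanged. Once the factor $\Sigma$ is removed from the eigenstates, the particles are free and

$$I\ \propto\ \int dy\,\Sigma(y)\left[b^\dagger(y)+b(y)\right], \tag{29}$$

where $b^\dagger$ creates a breather. The normalization is fixed by eq. (13). Hence

$$C(t)=L\mathcal A\,e^{-imt}\,\Phi(t),\qquad \Phi(t)=\int dy\,\sqrt{\frac m{2\pi it}}\,e^{imy^2/2t}\,\langle\Sigma(y,t)\Sigma(0,0)\rangle. \tag{30}$$

The average in eq. (30) is the determinant, over occupied states, of the one-body operator $e^{ih_0t}\,{\rm sgn}(x-y)\,e^{-ih_0t}\,{\rm sgn}(x)$. Here $h_0$ has eigenvalues $\epsilon_k=k^2/2M$. The matrix elements of the sign function are

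$$\langle k|{\rm sgn}(x-y)|q\rangle=\frac i\pi\,{\rm P}\frac{e^{i(q-k)y}}{q-k}.$$

Multiplying the two principal values by the Poincaré–Bertrand formula gives $\langle\Sigma\Sigma\rangle=\det(1+W)$ on $[-k_F,k_F]$, with

$$W(k,k')=\frac{e^{i\epsilon_kt-iky}}{\pi^2}\,\frac{\mathcal E(k)-\mathcal E(k')}{k-k'},\qquad \mathcal E(k)={\rm P}\!\int dq\,\frac{e^{iqy-i\epsilon_qt}}{q-k}. \tag{31}$$

Determinants of this type are familiar from impenetrable bosons and mobile impurities [17]. Eqs. (30) and (31) describe the whole crossover from the undamped oscillation, $\Phi=1$, to the dephased one.

At $t=0$, eq. (31) reduces to a sine kernel. Its determinant behaves at large $|y|$ as $2b_0\cos(k_Fy)/\sqrt{2k_F|y|}$ [18]. Here $b_0=[G_B(\tfrac12)G_B(\tfrac32)]^2\approx0.416$, and $G_B$ is the Barnes function. Each Fermi point carries the exponent $\gamma_\pm^2=1/4$, so at finite $t$ this term becomes

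$$\frac{2b_0\cos k_Fy}{\sqrt{2k_F}\,[0^++i(v_st-y)]^{1/4}\,[0^++i(v_st+y)]^{1/4}},\qquad v_s=\frac{k_F}M.$$

The integral in eq. (30) is stationary at $y=\pm k_Ft/m$. For $\epsilon_Ft\to\infty$ and $K>1/2$, the two points give

$$\Phi(t)\simeq\frac{\bar b\,e^{-ik_F^2t/2m}}{\sqrt{i\epsilon_Ft}},\qquad \bar b=b_0\left|1-\frac{M^2}{m^2}\right|^{-1/4}. \tag{32}$$

For $K<1/2$ the factor $i$ under the root is absent.

For $K>1/2$, with $\Omega=m+k_F^2/2m$, the current and noise are therefore

$$\langle I(t)\rangle\simeq-\frac{e^2Lzm\,\delta V}{4\pi K}\,\frac{\bar b\,\sin(\Omega t+\pi/4)}{\sqrt{\epsilon_Ft}},\qquad S(\omega)\simeq L\mathcal A\,\bar b\,\frac{\sqrt\pi\;\Theta(\omega-\Omega)}{\sqrt{\epsilon_F(\omega-\Omega)}}. \tag{33}$$

No undetermined constant remains. Free electrons show $t^{-1/2}$ dephasing and inverse square root noise *inside* the gap, as a consequence of the density of states. With repulsion, the same laws appear just *outside* the gap, at the breather frequency, as a consequence of the orthogonality catastrophe.

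## VII. Estimates for Real Junctions

Table I uses the leading-order estimates of $K$ and $2M$ in Ref. [4], for the 88 Å barrier of Ref. [2] at 6 T. The other entries follow from the formulas above.

**Table I.** Parameters for two screening lengths, in units of the magnetic length $\ell$.

| Screening length | $20\ell$ | $10\ell$ |
|---|---|---|
| $K$ | 0.64 | 0.76 |
| Gap $2M$ (kelvin) | 1.49 | 1.19 |
| Pair threshold $2M/h$ (GHz) | 31 | 25 |
| Oscillation frequency at the gap edge, $m/h$ (GHz) | 21 | 20 |
| $\bar b$ | 0.51 | 0.47 |

The length $\hbar v/M$, with $v$ the edge velocity, exceeds $200\ell$. This is much longer than the screening length, as the short-range model (1) requires. Observing the power laws requires $\hbar/\epsilon_F\ll t\ll\hbar/k_BT$. The time must also be shorter than the transit time along the barrier, and shorter than any lifetime caused by disorder or by corrections to eq. (1). Under these conditions, gating the junction out of its gap should turn a sharp noise line near 20 GHz into the one-sided divergence of eq. (33).
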